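\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
{\bf \Large Cherenkov gluons in a causal medium\\ (allowed spectra and the largest yield)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cherenkov gluon emission is treated in the linear macroscopic approach with
arbitrary frequency dispersion, spatial dispersion and absorption. All angular
distributions compatible with causality and passivity are found. Without a
static magnetic response they obey a single condition,
$\int dN/\sin 2\theta=\pi\alpha_SCm/4$ per unit length, where $m$ is the
asymptotic gluon mass. Every distribution satisfying it is realized by explicit
response functions. The total yield is therefore at most $\pi\alpha_SCm/4$, and
this value is reached. All sharp cones are classified and their intensities are
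determined. A chromopermittivity $\epsilon\approx 6+0.8i$ in the range fitted
at RHIC would require $m>15$ GeV in such a medium.
\end{abstract}

\section{Introduction}

The central formula of the macroscopic approach reviewed by Dremin \cite{dr} is
the spectrum of gluons emitted per unit length by a fast parton. For velocity
$v=1$ and Casimir factor $C$ it reads
\begin{equation}
\frac{dN}{d\Omega\, d\omega}=\frac{\alpha_SC\sqrt x}{2\pi^2}\left[
\frac{(1-x)\Gamma_t}{(x-x_0)^2+\Gamma_t^2/4}+\frac{\Gamma_l}{x}\right],
\label{old}
\end{equation}
where $x=\cos^2\theta$, $x_0={\rm Re}(1/\epsilon_t)$ and
$\Gamma_j=-2\,\im(1/\epsilon_j)$. The first term is the Cherenkov ring and the
second is the wake. The ring was fitted to RHIC correlations with an
energy-independent chromopermittivity \cite{dklv}, quoted in \cite{dr} as
$\epsilon\approx6+0.8i$.

A constant $\epsilon$ can only be an approximation, and the true function
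$\epsilon(\omega,k)$ is unknown. I therefore ask which spectra are possible
{\it for any medium at all}. Parts 3 and 4 define the class of media and derive
the sum rules needed later. Part 5 gives necessary and sufficient conditions on
the angular distribution and the exact maximum of the yield. Part 6 classifies
the sharp rings and gives the causal replacement for the first term of
(\ref{old}). The RHIC fit is examined in part 7.

\section{The main known results}

1. {\it Spectra in given media.} The Frank--Tamm theory \cite{ft} was carried
over to gluons in \cite{d79} and to opaque matter in \cite{gr,dklv}. A model
with dispersion \cite{kmw}, parton recoil \cite{al} and the statistics of the
emission \cite{ls} have been studied. There the index of refraction, or a model
for it, is an input.

2. {\it Sum rules.} Relativistic causality gives the Leontovich dispersion
relations \cite{leo,dkl}. Kirzhnits \cite{kir} (I follow the account in
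\cite{th}) deduced from them that the {\it total} polarization loss at $v=1$
depends on the medium only through $m$. Related sum rules are standard for the
hard thermal loop (HTL) propagator and its generalizations \cite{agz,gt}.

3. {\it Bounds.} Causality restricts the static $\epsilon$ and $\mu$
\cite{dkl,cjss} and the Taylor coefficients of a branch $\omega(k)$
\cite{hssw,cmm,ps}. Upper limits are known for the radiation of an electron
passing at a distance from a structure with local susceptibility
\cite{yang,xie}. Positive sum rules have also been used to bound dark matter
scattering rates over all materials \cite{lp}.

The method of part 4 is that of Leontovich and Kirzhnits, and I do not claim its
dispersion relations as new. To my knowledge the new results are their
converse, the optimal bounds on the Cherenkov yield, and the classification of
rings.

\section{From the chromopermittivity to the gluon spectrum}

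I keep the approximations behind (\ref{old}). The field equations are
linearized, the response is diagonal in color, and the parton does not recoil.
The medium is at rest, homogeneous, isotropic and parity invariant. It is
described by $\epsilon_t(\omega,k)$ and $\epsilon_l(\omega,k)$, with the
magnetic response included in $\epsilon_t$. The transverse and longitudinal
parts of a current produce the fields
\begin{equation}
{\bf E}_{t,l}=iG_{t,l}\,{\bf j}_{t,l},\qquad G_t=\omega D,\qquad
D=\frac1{k^2-\omega^2\epsilon_t},\qquad G_l=-\frac1{\omega\epsilon_l}.
\end{equation}
With $g^2=4\pi\alpha_S$, the power lost by the parton is
\[
g^2C\int\frac{d^3k}{(2\pi)^3}\left[\Big(v^2-\frac{\omega^2}{k^2}\Big)\im G_t
+\frac{\omega^2}{k^2}\,\im G_l\right]_{\omega={\bf k}\cdot{\bf v}} .
\]
Introduce the variables
\begin{equation}
Q^2=k^2-\omega^2,\qquad \cos\theta=\omega/k,\qquad \omega=Q\cot\theta .
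\end{equation}
At $v=1$ they are the transverse momentum and the emission angle of the gluon.
At $v<1$ the cosine of the emission angle is $\cos\theta/v$. Since
$d^3k=\pi\,dQ^2d\omega/v$ and both signs of $\omega$ contribute equally, the
numbers of quanta per unit length are
\begin{equation}
dN_t=\frac{\alpha_SC}{\pi}\Big(1-\frac{\cos^2\theta}{v^2}\Big)\im D\;d\omega\,dQ^2,
\qquad
dN_l=\frac{\alpha_SC}{\pi v^2k^2}\,\im\frac{-1}{\epsilon_l}\;d\omega\,dQ^2
\label{spec}
\end{equation}
for $\cos\theta<v$. The corresponding energies are $dW=\omega\,dN$.

For $v=1$ and constant permittivities, the substitutions
$dQ^2=\omega^2dx/x^2$ and $d\Omega=\pi dx/\sqrt x$ turn (\ref{spec}) into the
two terms of (\ref{old}). As in that formula, every transverse quantum counts
as a Cherenkov gluon, even if it is absorbed afterwards.

\section{Causality (sum rules for the ring and the wake)}

A medium will be called {\it admissible} if it has the following two properties.

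\medskip
{\bf A.} In the domain $\im\omega>|\im k|$ the functions $G_t$, $G_l$ are
analytic, even in $k$, equal at $k=0$, and satisfy
$G(-\omega^*,-k^*)=-G^*(\omega,k)$ and $\im G\ge0$.

{\bf B.} For each $Q>0$, along $\omega=i\kappa$, $k^2=Q^2-\kappa^2$, one has
$D\to1/(Q^2+m^2)$ and $\epsilon_l\to1$ as $\kappa\to\infty$, and
$\kappa^2D\to0$ as $\kappa\to0$.
\medskip

Analyticity in A says that the medium is stable and that no signal is faster
than light. Positivity is passivity in the sense of \cite{vl}. Indeed, let the
energy density $e$ and flux ${\bf s}$ of a perturbation obey $|{\bf s}|\le e$
and $\partial_te+{\rm div}\,{\bf s}\le-{\bf j}\cdot{\bf E}$. Take
${\bf j}\propto e^{-i\omega t+ikz}$ and average over the phase. The left side
becomes $2(e\,\im\omega-s_z\im k)\ge0$, and the right side is
$|{\bf j}|^2\im G/2$.

Property B defines the asymptotic mass $m>0$, as in \cite{kir,th}, and excludes
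a pole at zero frequency. For an ordinary dielectric $m$ is the plasma
frequency, and for the HTL plasma $m^2=m_D^2/2$. I use the notation
\begin{equation}
F(Q)=\frac{m^2}{Q^2+m^2},\qquad \mu(Q)=Q^2\lim_{\kappa\to0}D,\qquad
\ell(Q)=1-\frac1{\epsilon(iQ)} .
\end{equation}
Here $\mu$ is the static permeability, and $\epsilon(iQ)$ is the common value
of $\epsilon_t$ and $\epsilon_l$ at $\omega=iQ$, $k=0$. A medium with
$\mu\equiv1$ is called {\it non-magnetic}. Both examples above are of this type.

Write $\omega=\omega'+i\omega''$, $k=k'+ik''$ and $d=k'\omega''-k''\omega'$.
Direct multiplication gives
\begin{equation}
-\omega''|\omega|^2\,\im\frac{k^2-\omega^2}{\omega}
=d^2+(\omega''^2-k''^2)|\omega|^2 .
\label{id}
\end{equation}
Thus $\im(Q^2/\omega)<0$ throughout the domain of A.

Now fix a real $Q>0$ and let $\omega''>0$, $k^2=\omega^2+Q^2$. Then
$k'k''=\omega'\omega''$. The inequality $|k''|\ge\omega''$ would give
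$|k'|\le|\omega'|$ and ${\rm Re}\,k^2\le{\rm Re}\,\omega^2$, which is false. So
these points lie in the domain of A, and at fixed $Q$ each $G$ is analytic in
the upper half-plane with $\im G\ge0$. By the Herglotz--Nevanlinna theorem and
the symmetry in A,
\begin{equation}
\frac{G(\omega)}{\omega}=a+\int_{[0,\infty)}\frac{\rho(d\xi)}{\xi^2-\omega^2},
\qquad a\ge0,\quad \rho\ge0 ,
\label{rep}
\end{equation}
with $\rho(d\xi)=(2/\pi)\,\im G(\xi+i0)\,d\xi$ for $\xi>0$. The boundary values
are distributions, so sharp lines are included.

For $G_l$, property B gives $a=0$ and $\int\rho_l=1$. At $\omega=iQ$ one has
$k=0$, and (\ref{rep}) becomes
\begin{equation}
\ell(Q)=\int\frac{\xi^2\rho_l(d\xi)}{\xi^2+Q^2}\ge0,
\qquad dW_l=\alpha_SC\,\ell(Q)\,Q\,dQ\quad(v=1).
\label{wake}
\end{equation}

For $G_t$, property B gives $a=1/(Q^2+m^2)$ and no weight at $\xi=0$. Define a
positive measure on $0<\theta<\pi/2$ by
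\[
\sigma_Q(d\theta)=\tan^2\theta\;\rho_t=\frac2\pi\,Q^2\,\im D\,\frac{d\omega}{\omega}.
\]
The Cherenkov spectrum (\ref{spec}) takes the form
\begin{equation}
dN_t=\alpha_SC\,h_v(\theta)\,\sigma_Q(d\theta)\,dQ,\qquad
h_v=\cot\theta\,\max\Big(1-\frac{\cos^2\theta}{v^2},\,0\Big).
\label{ring}
\end{equation}
Note that $h_v\le h_1=\sin\theta\cos\theta$. Evaluating (\ref{rep}) at
$\omega\to i0$ and at $\omega=iQ$ gives
\begin{equation}
\int\sigma_Q=F+\mu-1,\qquad \int\cos^2\theta\;\sigma_Q=F-\ell .
\label{sum}
\end{equation}
Adding the ring energy to (\ref{wake}) at $v=1$ recovers the Kirzhnits formula
$dW=\alpha_SCF\,Q\,dQ$. Subtracting the two relations gives
\begin{equation}
\int\sin^2\theta\;\sigma_Q=\mu(Q)-\frac1{\epsilon(iQ)} .
\label{diff}
\end{equation}
This is the analogue of the sum rule of \cite{agz}. It does not involve $a$, so
it holds even if $m$ is infinite. If $m$ depends on $Q$, the relations
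(\ref{sum}) hold with $m(Q)$, and the bounds of part 5 hold with $m=\sup m(Q)$.

\section{The allowed angular distributions and the largest yield}

Let $\nu(d\theta)$ be the number of Cherenkov gluons of all energies emitted
into $d\theta$ per unit length at $v=1$.

\medskip
{\bf Statement 1.} {\it A positive measure $\nu$ on $(0,\pi/2)$ is the angular
distribution in some admissible medium with mass $m$ if and only if}
\begin{equation}
\int\cot\theta\;\nu(d\theta)\le\frac\pi2\,\alpha_SCm .
\label{any}
\end{equation}
{\it It is the distribution in some non-magnetic admissible medium with mass
$m$ if and only if}
\begin{equation}
\int\frac{\nu(d\theta)}{\sin2\theta}=\frac\pi4\,\alpha_SCm .
\label{main}
\end{equation}
{\it For media with $\mu\le1$ the criterion is (\ref{main}) with $\le$ in place
of equality.}
\medskip

{\it Necessity.} Integrate (\ref{sum}) over $Q$, and use (\ref{ring}),
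$\ell\ge0$ and $\int_0^\infty F\,dQ=\pi m/2$.

{\it Sufficiency.} Take any positive measure $p(d\theta)$ on $(0,\pi/2)$ of
total weight $\lambda\le1$. Define a medium by
\begin{equation}
D=\frac1{Q^2+m^2}\left[1+m^2\int\frac{p(d\theta)}{k^2\cos^2\theta-\omega^2}\right],
\qquad
\frac1{\epsilon_l}=\frac{\lambda m^2-\omega^2}{m^2-\omega^2},
\label{model}
\end{equation}
where $Q^2=k^2-\omega^2$ is now complex. We must show that it is admissible.

Put $u=\cos\theta$ and $b=u^2k^2-\omega^2$. In the domain of A one has
$|b|\ge(\omega''-|k''|)^2$, and $\im[(Q^2+m^2)/\omega]<0$ by (\ref{id}). Hence
$D$ is analytic there. The symmetries are evident, and substitution shows that
$G_t=G_l$ at $k=0$. The function
\[
G_l=-\frac\lambda\omega+(1-\lambda)\frac{\omega}{m^2-\omega^2}
\]
is analytic with a positive imaginary part. For the transverse response write
\[
G_t=(1-\lambda)\frac{\omega}{Q^2+m^2}+\int p(d\theta)\,(Z^{-1})_{11},\qquad
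Z=\frac1\omega\begin{pmatrix}Q^2&mk\sin\theta\\ mk\sin\theta&b+m^2\end{pmatrix}.
\]
This follows from $\omega^2\det Z=(Q^2+m^2)\,b$. The first term has a
non-negative imaginary part. Applying (\ref{id}) with $k$ and with $uk$ gives
\[
-\omega''|\omega|^2\,\im Z=
\begin{pmatrix}
d^2+(\omega''^2-k''^2)|\omega|^2& m\omega''d\sin\theta\\
m\omega''d\sin\theta& m^2\omega''^2+u^2d^2+(\omega''^2-u^2k''^2)|\omega|^2
\end{pmatrix}.
\]
The diagonal entries exceed $d^2$ and $m^2\omega''^2$ respectively, so this
matrix is positive definite. Then
$\im Z^{-1}=-Z^{-1}(\im Z)(Z^{-1})^\dagger$ is positive definite too, which
proves A.

At fixed real $Q$ we have $b=\sin^2\theta\,(Q^2\cot^2\theta-\omega^2)$. On the
imaginary axis $b=u^2Q^2+(1-u^2)\kappa^2\ge\min(Q^2,\kappa^2)$, and B follows by
dominated convergence. Comparison of (\ref{model}) with (\ref{rep}) gives
\begin{equation}
\sigma_Q(d\theta)=F(Q)\,\frac{p(d\theta)}{\cos^2\theta},\qquad
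\mu=1-F+F\int\frac{p(d\theta)}{\cos^2\theta}.
\label{real}
\end{equation}

Finally choose $p=2\cot\theta\;\nu/(\pi\alpha_SCm)$. By (\ref{ring}) and
(\ref{real}) this medium has the distribution $\nu$. The condition
$\lambda\le1$ is exactly (\ref{any}). Equation (\ref{main}) says that
$\int p/\cos^2\theta=1$, which implies $\lambda\le1$ and $\mu\equiv1$. Its
inequality form gives $\mu\le1$ in the same way. This completes the proof.

As a check, take $\epsilon=1+m^2/(\omega_0^2-\omega^2)$. The Frank--Tamm
spectrum turns the left side of (\ref{main}) into
$\frac12\alpha_SC\int_0^{\omega_0}\sqrt{\epsilon-1}\,d\omega=\pi\alpha_SCm/4$
for every $\omega_0$.

\medskip
{\bf Statement 2.} {\it Let $\mu\le1$ and $0<v\le1$. For all weights
$f(Q)\ge0$ and $w(\theta)\ge0$,}
\begin{equation}
\int f(Q)\,w(\theta)\,dN_t\le\alpha_SC\,\sup_\theta\,[w\,h_v]\int_0^\infty fF\,dQ ,
\label{bound}
\end{equation}
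{\it and the right side is the least upper bound over admissible media. In
particular, the total yield per unit length satisfies}
\begin{equation}
N_t\le\pi\alpha_SCm\,\frac{\eta^{3/2}(1-\eta)^{1/2}}{v^2}\le\frac\pi4\,\alpha_SCm,
\qquad \eta=\frac{3-\sqrt{9-8v^2}}4 .
\label{max}
\end{equation}
{\it The first bound is attained at every $v$. At $v=1$ this requires that all
gluons be emitted at $45^\circ$.}
\medskip

The inequality (\ref{bound}) follows from (\ref{ring}) and $\int\sigma_Q\le F$.
It is optimal because (\ref{real}) provides, for any $\theta_0$, a non-magnetic
medium with $\sigma_Q=F\,\delta(\theta-\theta_0)\,d\theta$ at all $Q$
simultaneously. To obtain (\ref{max}), put $\eta=\cos^2\theta$ and maximize
$h_v=[\eta/(1-\eta)]^{1/2}(1-\eta/v^2)$. The only stationary point in $(0,v^2)$
is given by $v^2-\eta=2\eta(1-\eta)$, and there
$h_v=2\eta^{3/2}(1-\eta)^{1/2}/v^2$.

No cutoff in energy enters (\ref{max}). Some restriction on $\mu$ is
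unavoidable, since (\ref{any}) permits arbitrarily many soft quanta near
$90^\circ$.

A finite path cannot raise the yield at large angles by much. Let
${\bf j}_a=gq_a(t){\bf v}\delta({\bf r}-{\bf v}t)$, where $q_a(t)$ is any real
color vector with $\sum q_a^2\le C$ that vanishes outside a time interval $L/v$.
If $c$ is the cosine of the angle between ${\bf k}$ and ${\bf v}$, Plancherel's
theorem gives
\[
\int_{-1}^1dc\sum_a|{\bf j}_{ta}|^2
=g^2v^2\int_{-1}^1dc\,(1-c^2)\sum_a|\tilde q_a(\omega-kvc)|^2
\le\frac{2\pi g^2CL}{k}.
\]
The number of transverse quanta is
$\int\frac{d^3k}{(2\pi)^3}\int_0^\infty\frac{d\omega}{\pi}\,\im D\sum_a|{\bf j}_{ta}|^2$.
For the modes with $k>\omega$ it therefore obeys
\begin{equation}
dN_t^{(L)}\le L\,\alpha_SC\cot\theta\;\sigma_Q(d\theta)\,dQ .
\label{finite}
\end{equation}
This is the stationary $v=1$ spectrum multiplied by $L/\sin^2\theta$. It holds
for every $L$ and every rotation of the color of the source.

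\section{The sharp rings}

A {\it complete Bernstein function} is a function of the form
\begin{equation}
S(s)=c_0+c_1s+\int_{(0,\infty)}\frac{s}{s+t}\,\tau(dt),
\label{cbf}
\end{equation}
with $c_0,c_1,\tau\ge0$ and $\int\tau(dt)/(1+t)<\infty$. I use one known fact
(\cite{ssv}, Theorem 7.3). The reciprocal of a non-zero Stieltjes function,
i.e. of a function $a+\int\rho(d\xi)/(\xi^2+s)$ with $a,\rho\ge0$, is a complete
Bernstein function.

\medskip
{\bf Statement 3.} {\it In a non-magnetic admissible medium}
\begin{equation}
S(Q^2)=\frac{m^2}{\epsilon(iQ)-1}-Q^2
\end{equation}
{\it is a non-zero complete Bernstein function, and every such function occurs.
Whatever the spatial dispersion, at $v=1$}
\begin{equation}
\frac{dW_t}{dQ}=\alpha_SC\,\frac{QFS}{S+Q^2+m^2},\qquad
\frac{dN_t}{dQ}\le\alpha_SC\,\frac{F\sqrt{S\,(Q^2+m^2)}}{S+Q^2+m^2}.
\label{cs}
\end{equation}
{\it Equality holds exactly when all gluons with this $Q$ lie on one cone. A
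sharp cone $\theta(Q)$ at all $Q$ is possible if and only if
$(Q^2+m^2)\cot^2\theta(Q)$ is a non-zero complete Bernstein function of $Q^2$.
That function is then $S$, and the intensity is necessarily}
\begin{equation}
dN_t=\alpha_SC\,h_v(\theta(Q))\,\frac{m^2\,dQ}{Q^2+m^2}.
\label{sharp}
\end{equation}

{\it Proof.} For $\mu=1$ the measure $\sigma_Q/F$ is a probability
distribution on $(0,\pi/2)$, and (\ref{sum}) gives
$\langle\sin^2\theta\rangle=\ell/F$. Hence $0<\ell<F$. For
$\chi=\epsilon(iQ)-1$ this means $0<\chi<m^2/Q^2$, so $S>0$.

At $k=0$ the function $\omega\epsilon=-1/G_l$ has a non-negative imaginary part
and so has the representation (\ref{rep}). Its constant is $a=1$, because
$\chi\to0$ at large $Q$. Thus $\chi$ is a Stieltjes function of $s=Q^2$, and
$m^2/\chi$ has the form (\ref{cbf}). The coefficient of its linear term is
$\lim_{s\to\infty} m^2/(s\chi)\ge1$. Subtracting $s$ therefore leaves a
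complete Bernstein function.

From $\ell=m^2/(S+Q^2+m^2)$ we obtain
\[
\langle\sin^2\theta\rangle=\frac{Q^2+m^2}{S+Q^2+m^2},\qquad
\langle\cos^2\theta\rangle=\frac{S}{S+Q^2+m^2}.
\]
Equation (\ref{ring}) and the Cauchy--Schwarz inequality for
$\langle\sin\theta\cos\theta\rangle$ now give (\ref{cs}). Equality means that
$\tan\theta$ takes a single value. In that case $\cot^2\theta=S/(Q^2+m^2)$, and
(\ref{sharp}) follows from $\int\sigma_Q=F$.

Conversely, given a non-zero $S$ of the form (\ref{cbf}), set
\begin{equation}
\epsilon_t=\epsilon_l=\epsilon=1+\frac{m^2}{S(k^2-\omega^2)-\omega^2}.
\label{epsS}
\end{equation}
In the domain of A, (\ref{id}) shows that $Q^2$ avoids $(-\infty,0]$. It also
shows that each of
\[
\frac1\omega,\qquad \frac{Q^2}\omega,\qquad
\frac{Q^2}{\omega(Q^2+t)}=\frac1{\omega+t\omega/Q^2}
\]
has a negative imaginary part. Hence $\im(S/\omega-\omega)<0$ and
$\im[\omega(\epsilon-1)]>0$. It follows that
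$G_t=[Q^2/\omega-\omega(\epsilon-1)]^{-1}$ and $G_l=-1/(\omega\epsilon)$ satisfy
A. At fixed real $Q$,
\[
D=\frac1{Q^2+m^2}\left[1+\frac{m^2}{Q^2}\,
\frac{\omega_Q^2}{\omega_Q^2-\omega^2}\right],
\qquad \omega_Q^2=\frac{Q^2S}{Q^2+m^2}.
\]
So B holds, $\mu=1$, and the medium has one sharp cone with
$\cot^2\theta=S/(Q^2+m^2)$. This completes the proof.

\medskip
The case assumed in \cite{dr} is an angle independent of energy,
$\cos^2\theta=1/\epsilon_0$ with $\epsilon_0>1$. It corresponds to
$S=(Q^2+m^2)/(\epsilon_0-1)$. For $\epsilon_0v^2>1$ the spectrum is then
{\it unique}:
\begin{equation}
\frac{dN_t}{d\omega}=\alpha_SC\Big(1-\frac1{\epsilon_0v^2}\Big)\,
\frac{m^2}{m^2+(\epsilon_0-1)\omega^2}.
\label{new}
\end{equation}
The Frank--Tamm value survives only for $\omega\ll m/\sqrt{\epsilon_0-1}$. The
medium (\ref{epsS}) that produces (\ref{new}) is
\begin{equation}
\epsilon(\omega,k)=1+\frac{(\epsilon_0-1)\,m^2}{m^2+k^2-\epsilon_0\omega^2}.
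\label{const}
\end{equation}
It is a particular oscillator model with spatial dispersion, of the kind
familiar from excitons \cite{ht} and also considered in \cite{cmm}. At
$\epsilon_0=2$ and $v=1$ it attains (\ref{max}).

The broad ring of (\ref{old}) can be treated in the same way. For constant
$\epsilon$ with $\im\epsilon>0$ the measure
\begin{equation}
\sigma^{(0)}=\frac2\pi\,\im\frac{Q^2}{Q^2-(\epsilon-1)\omega^2}\,\frac{d\omega}\omega
\label{s0}
\end{equation}
depends only on $\theta$. Its total weight is $1-\delta/\pi$, where
$\delta=\arg(\epsilon-1)$. Choosing
$p=\cos^2\theta\;\sigma^{(0)}/(1-\delta/\pi)$ in (\ref{model}) gives a
non-magnetic admissible medium with
\begin{equation}
\frac{dN_t}{d\Omega\,d\omega}=\frac{\alpha_SC\sqrt x}{2\pi^2}\,
\frac{(1-x)\Gamma_t}{(x-x_0)^2+\Gamma_t^2/4}\cdot
\frac{\pi}{\pi-\delta}\cdot\frac{m^2}{m^2+\omega^2\tan^2\theta}.
\label{broad}
\end{equation}
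By (\ref{sum}), no other factor depending only on the transverse momentum makes
the first term of (\ref{old}) the spectrum of such a medium.

\section{The chromopermittivity at RHIC}

In \cite{dklv} the permittivity is held constant up to $\omega_2=3.5$ GeV, and
the fitted hadrons have momenta above 1 GeV. Suppose only that the first term
of (\ref{old}), with $\epsilon=6+0.8i$, is valid between $\omega_1=1$ GeV and
$\omega_2$. Outside this window the medium is arbitrary. At $Q=5$ GeV,
integration of (\ref{s0}) over the window gives
\begin{align*}
\int\sigma^{(0)}&=-\frac1\pi\,\im\ln\big[Q^2-(\epsilon-1)\omega^2\big]
\Big|_{\omega_1}^{\omega_2}\approx0.903,\\
\int\cos^2\theta\;\sigma^{(0)}&=\frac1\pi\,\im\left[\frac1\epsilon
\ln\frac{Q^2+\omega^2}{Q^2-(\epsilon-1)\omega^2}\right]_{\omega_1}^{\omega_2}
\approx0.150 .
\end{align*}
The rest of the spectrum only adds to these integrals. Equations (\ref{sum})
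and (\ref{diff}) therefore have three consequences.
\begin{itemize}
\item If $\mu\le1$, then $m>15$ GeV.
\item For any magnetic response, $m>2$ GeV. This weaker limit needs only the
Kirzhnits formula.
\item If $\mu\le1$, then $\epsilon(iQ)>4$ at $Q=5$ GeV, with no assumption
about the high energy limit.
\end{itemize}

For comparison, the leading-order thermal mass is $m^2=g^2T^2(1+n_f/6)/2$. With
$\alpha_S=0.3$, $n_f=3$ and the initial temperature $T=0.36$ GeV quoted in
\cite{dr}, it gives $m\approx0.6$ GeV. The HTL value of $\epsilon(iQ)$ at
$Q=5$ GeV is about 1.01.

One can also count the gluons with $\omega\ge\omega_1$ and
$\theta\ge\theta_0\ge45^\circ$. They have $Q\ge\omega_1\tan\theta_0$, so for
$\mu\le1$ the bound (\ref{bound}) gives
\begin{equation}
N_t\le\alpha_SCm\,\sin\theta_0\cos\theta_0\,
\arctan\frac{m}{\omega_1\tan\theta_0}.
\end{equation}
The medium (\ref{const}) attains this value at $v=1$. For
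$\cos^2\theta_0=1/6$, $C=3$ and the parameters above, it equals 0.27 gluons per
fm. A constant $\epsilon=6$ in the same window gives 9.5 per fm. By
(\ref{finite}), a finite path raises the bound by at most a factor $6/5$.

By Statement 1, causality allows any {\it shape} of the angular distribution.
The position of the humps therefore cannot by itself test the Cherenkov
interpretation, whereas the yield and its energy dependence can. This argument
is independent of the now usual explanation of the humps by triangular flow
\cite{ar}.

\section{Conclusions}

The results and their range of validity are as follows.\\

{\bf ANY ADMISSIBLE MEDIUM:}\\
the inequality (\ref{any}) is the only restriction on the angular distribution
of Cherenkov gluons.\\

{\bf NON-MAGNETIC MEDIUM:}\\
{\bf angular distribution} - the sum rule (\ref{main}) is necessary and
sufficient.\\
{\bf yield} - its exact maximum is (\ref{max}), equal to $\pi\alpha_SCm/4$ at
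$v=1$.\\
{\bf rings} - sharp cones correspond to complete Bernstein functions, and the
ring of (\ref{old}) is replaced by (\ref{new}) or (\ref{broad}).\\

{\bf LIMITS OF VALIDITY:}\\
the statements are exact in linear response, the approximation in which
(\ref{old}) was derived. They apply to photons after $\alpha_SC\to\alpha$.
Non-linear gluon interactions, recoil, and anisotropic, chiral or unstable
media are not covered. The extremal media satisfy A and B, but I do not claim
that QCD realizes them. The joint distribution in $Q$ and $\theta$ of a general
broad ring has not been classified.

\end{document}
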